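\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathscr A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cF}{\mathscr F}
\newcommand{\cW}{\mathscr W}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}

\title{Hard Lefschetz theorem without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernig, Kotrbat\'y, and Wannerer proved the hard Lefschetz theorem for smooth translation-invariant valuations when the Lefschetz operators are defined by smooth convex bodies of positive curvature. We show that injectivity needs no convexity. For generic smooth functions on the sphere, the mixed Lefschetz maps are injective with weakly dense image in every dimension and every degree. This is best possible, since in dimension at least four surjectivity fails on an open set. Injectivity holds also for a generic map from any closed oriented $(n-1)$-manifold to $\R^n$, which is a smooth counterpart of the Lefschetz theorem behind the $g$-theorem for simplicial spheres, and for $\partial\bar\partial$-exact forms on any compact complex manifold. The operators involved are not elliptic. In our proof the Hodge--Riemann relations are replaced by a local anisotropy theorem, which is established by differential algebra.
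\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mixed volumes and convexity}

By a theorem going back to Minkowski, a convex body with non-empty interior is determined up to translation by its surface area measure. For the mixed volume $V$ this is a cancellation law: the function $V(K[n-1],\cdot)$ determines the function $V(K,\cdot[n-1])$. The linearization of this law is the case $k=1$ of the following result. We write $\mathcal K^\infty_+(\R^n)$ for the class of convex bodies with smooth boundary and positive Gauss curvature.

\begin{theorem}[Bernig, Kotrbat\'y, and Wannerer \cite{BKW}]\label{thm:BKW}
Let $1\le k<\frac n2$, $x_i\in\R$, and $A^i_j,C_l\in\mathcal K^\infty_+(\R^n)$. If
\[
\sum_{i=1}^N x_iV(A^i_1,\dots,A^i_k,C_1,\dots,C_{n-2k},\cdot[k])=0,
\]
then $\sum_{i=1}^N x_iV(A^i_1,\dots,A^i_k,\cdot[n-k])=0$.
\end{theorem}

The model for Theorem~\ref{thm:BKW} is McMullen's Lefschetz theorem for simple polytopes \cite{McMullen}. In both cases convexity enters through the Hodge--Riemann relations. For a long time it was a central problem of the discrete theory to do without convexity, because the $g$-conjecture asks for a Lefschetz theorem on simplicial spheres that bound no convex polytope. The solution, due to Adiprasito \cite{Adiprasito} and, by a different method in characteristic two, to Papadakis and Petrotou \cite{PP} (see also \cite{APP}), was to replace convex position by generic position.

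The same question can be asked in the smooth theory. Every smooth function $h$ on $S^{n-1}$ is a linear combination of support functions, so $h$ may be inserted into the mixed volume. Geometrically, a real function $h$ describes a hedgehog \cite{LLR}, a possibly singular hypersurface whose radii of curvature may have any signs. The positivity assumptions in Hodge-type theorems have been weakened in several ways; see \cite{BO,Li} for recent work on mixed volumes and on K\"ahler manifolds. To our knowledge, however, the Lefschetz theorems available for valuations all retain some positivity. We prove that none is needed.

In this article, a property is \emph{generic} if it holds outside a negligible set in the sense of Definition~\ref{def:negligible}. A generic property holds on a residual set in the $C^\infty$ topology, and it holds almost surely for every non-degenerate random series (Lemma~\ref{lem:negligible}).

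\begin{MainTheorem}\label{thm:A}
Theorem~\ref{thm:BKW} remains true if $(C_1,\dots,C_{n-2k})$ is replaced by a generic tuple $(h_1,\dots,h_{n-2k})$ of smooth functions on $S^{n-1}$, or by $(h,\dots,h)$ for a generic smooth function $h$.
\end{MainTheorem}

The exceptional set does not depend on $N$, $x_i$, or $A^i_j$. It is not empty: it contains, for instance, every $h$ that vanishes on a non-empty open set.

\subsection{Lefschetz theory for smooth valuations}

Theorem~\ref{thm:A} is a statement about Alesker's space $\Val^\infty=\bigoplus_{j=0}^n\Val_j^\infty$ of smooth translation-invariant valuations \cite{AleskerProduct}, equipped with the convolution of Bernig and Fu \cite{BF}. For $h\in C^\infty(S^{n-1})$ put
\[
\psi_h=nV(h,\cdot[n-1]),\qquad L_h\phi=\psi_h*\phi .
\]
Throughout the article we fix integers
\[
1\le k<\tfrac n2,\qquad r=n-2k,\qquad m=n-1,
\]
and a tuple $\br=(r_1,\dots,r_s)$ of positive integers with sum $r$. We use multi-index notation, and $\br-\be_i$ denotes the tuple in which $r_i$ is lowered by one. Thus $L_h^\br=L_{h_1}^{r_1}\circ\cdots\circ L_{h_s}^{r_s}$ for $h=(h_1,\dots,h_s)$. If the $h_i$ are support functions of bodies in $\mathcal K^\infty_+(\R^n)$, then $L_h^\br\colon\Val^\infty_{n-k}\to\Val^\infty_k$ is an isomorphism by \cite{BKW}. Our main result determines which part of this statement survives without convexity.

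\begin{MainTheorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\mathbb K=\R$ or $\C$. For generic $h\in C^\infty(S^{n-1},\mathbb K)^s$, the map
\[
L_h^\br\colon\Val^\infty_{n-k}\to\Val^\infty_k
\]
is injective. Its image is dense in the weak topology defined by the Poincar\'e pairing.
\item[(b)] If $n\ge4$, there is a non-empty open set of $h\in C^\infty(S^{n-1},\R)$ for which the image of $L_h^{n-2k}\colon\Val^\infty_{n-k}\to\Val^\infty_k$ is not dense in the Fr\'echet topology.
\end{enumerate}
\end{MainTheorem}

Part (a) says that the Hodge--Riemann form $\phi*L_h^\br\phi'$ is generically non-degenerate. We make no claim about its signature.

A hedgehog is still parametrized by its normals, whereas the theorem of \cite{APP} applies to triangulated manifolds of any topology. This restriction can be removed as well. Let $\Sigma$ be a closed connected oriented manifold of dimension $n-1$. For $1\le j\le n-1$, let $\cA^j(\Sigma)$ be the space of exact $j$-forms on $\Sigma$ with values in $\Lambda^j\C^n$. These spaces are the graded pieces of a commutative algebra with Poincar\'e duality, see \S\ref{ss:manifolds}. A smooth map $f\colon\Sigma\to\R^n$ defines an element $df\in\cA^1(\Sigma)$, whose $n$-th power is $n!$ times the algebraic volume enclosed by $f$. For $\Sigma=S^{n-1}$ this algebra contains $\Val^\infty$.

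\begin{MainTheorem}\label{thm:C}
For generic $f\in C^\infty(\Sigma,\R^n)$, multiplication by $(df)^{n-2k}$ is an injective map $\cA^k(\Sigma)\to\cA^{n-k}(\Sigma)$.
\end{MainTheorem}

For $k=1$ this is a form of Minkowski's uniqueness theorem. If $f$ is an immersion, then $(df)^{n-1}$ encodes its unit normal and its area element. Hence a variation of a generic closed hypersurface that preserves both to first order is a translation. For $n=3$ this applies to the rotation field of an infinitesimal bending (cf.\ \cite{Izmestiev}), so the lowest case of Theorem~\ref{thm:C} corresponds to Gluck's theorem on the generic rigidity of polyhedra \cite{Gluck}. As in the discrete theory, the main difficulty lies in the degrees $k\ge2$.

Our method also applies to complex manifolds. For a K\"ahler form, the following injectivity is an analytic ingredient of the arithmetic hard Lefschetz conjecture of Gillet and Soul\'e \cite{GS}. Here the manifold need not be K\"ahler, and even $\theta=0$ is allowed.

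\begin{MainTheorem}\label{thm:D}
Let $Y$ be a compact complex manifold of dimension $n-1$ and let $\theta$ be a smooth closed real $(1,1)$-form on $Y$. For generic $\varphi\in C^\infty(Y,\R)$, the wedge product with $(\theta+\sqrt{-1}\,\partial\bar\partial\varphi)^{n-2k}$ is injective on $\partial\bar\partial$-exact $(k,k)$-forms.
\end{MainTheorem}

\subsection{Our methods}

In finite dimensions, the Lefschetz property is the non-vanishing of a determinant. It therefore holds generically as soon as it holds once, for instance for a convex body. No such argument is available here. Outside the convex cone the Lefschetz map is in general an operator of mixed type and is not Fredholm, so transversality theorems do not apply either. The proof in \cite{BKW}, which rests on Timorin's inequalities \cite{Timorin} and on elliptic estimates, also depends on convexity. We do not use Theorem~\ref{thm:BKW}.

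Our proof has two steps. The first is global and uses only the symmetry of the Poincar\'e pairing. For generic $h$, each $\phi$ in the kernel of $L_h^\br$ satisfies the quadratic equation
\[
L_h^{\br-\be_1}(\phi*\phi)=0 .
\]
This is an infinite-dimensional version of the familiar first-order perturbation argument for symmetric matrices; a related perturbation lemma is used in \cite{Adiprasito}. The idea of deducing a Lefschetz theorem from the absence of solutions to such a quadratic equation, that is, from anisotropy, is taken from \cite{PP}.

The second step, which is the heart of the article, establishes anisotropy. The identities in characteristic two used in \cite{PP,APP} have no counterpart over $\C$. Instead, we exploit the fact that the equations are local. Let $K^k\subset\Lambda^k\C^m\otimes\Lambda^k\C^m$ be the space of double forms satisfying the first Bianchi identity, see \S\ref{ss:double}.

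\begin{MainTheorem}\label{thm:E}
There is a non-zero polynomial $P$ in finitely many partial derivatives of $s$ functions of $m$ variables with the following property. Let $u_1,\dots,u_s$ be smooth complex-valued functions on an open set $U\subset\R^m$, with Hessians $H=(H_1,\dots,H_s)$. If a smooth map $\tau\colon U\to K^k$ satisfies
\begin{equation}\label{eq:system}
d\tau=0,\qquad H^\br\tau=0,\qquad H^{\br-\be_1}\tau^2=0,
\end{equation}
then $\tau$ vanishes at every point where $P[u]\ne0$.
\end{MainTheorem}

For $m=2$ this is related to the classical fact, due to Monge and Salmon, that ruled surfaces satisfy a differential equation. In general we do not compute $P$. We consider instead all solutions of \eqref{eq:system} in differential fields in which the $u_i$ satisfy no differential equation, and we form the Zariski closure of their values $(H,\tau)$. A dimension count shows that this variety is invariant under certain deformations that change each $H_i$ by a matrix of rank one. Our key observation is that these deformations force one fiber of the variety to be closed under taking even and odd parts with respect to every euclidean reflection. By repeating these operations we reach an explicit form that violates the last equation in \eqref{eq:system}.

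\subsection{Organization of the article}

Section~\ref{s:background} fixes the notation and recalls the facts about valuations that we need. Section~\ref{s:isotropy} contains the global step and Section~\ref{s:linear} the linear algebra. Theorem~\ref{thm:E} is proved in Section~\ref{s:anisotropy}, and Theorems~\ref{thm:A}--\ref{thm:D} are deduced in Section~\ref{s:HL}.

\section{Background and notation}\label{s:background}

\subsection{Negligible sets}

Let $X\neq\{0\}$ be a separable Fr\'echet space, regarded as a real vector space. The following notion is a variant of the null sets of Aronszajn \cite{Aronszajn}.

\begin{definition}\label{def:negligible}
A closed set $F\subset X$ is \emph{thin} if there is a non-empty open set $N\subset X\setminus\{0\}$ such that every line with direction in $N$ meets $F$ in a finite set. A subset of a countable union of thin sets is called \emph{negligible}.
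\end{definition}

\begin{lemma}\label{lem:negligible}
\leavevmode
\begin{enumerate}
\item[(a)] Negligible sets are meagre.
\item[(b)] Let $w_1,w_2,\ldots$ span a dense subspace of $X$. Let $t_1,t_2,\ldots$ be independent real random variables with densities such that $x=x_0+\sum_jt_jw_j$ converges almost surely. Then $x$ avoids any given negligible set almost surely.
\item[(c)] The zero set of a non-zero continuous polynomial $X\to\C$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
A thin set has empty interior, which gives (a). For (b), let $F$ be thin and choose $w\in N$ in the span of $w_1,\dots,w_l$ for some $l$. Once the $t_j$ with $j>l$ are fixed, the set of $(t_1,\dots,t_l)$ with $x\in F$ is closed and meets every line of a fixed direction in a finite set. Fubini's theorem gives the claim. For (c), take for $N$ the set of non-zero vectors at which the homogeneous part of top degree does not vanish.
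\end{proof}

\subsection{Double forms}\label{ss:double}

Put $\Lambda^{p,q}=\Lambda^p\C^m\otimes\Lambda^q\C^m$, with the product
\begin{equation}\label{eq:product}
(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta').
\end{equation}
The subalgebra $\bigoplus_p\Lambda^{p,p}$ is commutative. The group $\GL(m,\C)$ acts on both factors simultaneously. With the standard basis $e_1,\dots,e_m$ we write
\[
y_a=e_a\otimes e_a,\qquad G=y_1+\dots+y_m .
\]
Then $y_a^2=0$, and the square-free monomials in the $y_a$ are linearly independent. We will use the classical linear Lefschetz theorem (see, e.g., \cite{Timorin}): if $H\in\Lambda^{1,1}$ is an invertible matrix and $p+q\le m$, then
\begin{equation}\label{eq:linearHL}
H^{m-p-q}\colon\Lambda^{p,q}\to\Lambda^{m-q,m-p}\quad\text{is bijective.}
\end{equation}

Let $\iota_a$ be the contraction with the $a$-th coordinate functional. We define $K^p\subset\Lambda^{p,p}$ as the kernel of the Bianchi map
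\[
b(\alpha\otimes\beta)=\sum_a(e_a\wedge\alpha)\otimes\iota_a\beta .
\]
This space is irreducible under $\GL(m,\C)$, see \cite[\S3.2]{BKW}, and it contains $y_1\cdots y_p$. Hence
\begin{equation}\label{eq:span}
K^p=\operatorname{span}_\C\{\eta\otimes\eta:\eta\in\Lambda^p\R^m\text{ decomposable}\}.
\end{equation}
In particular, the elements of $K^p$ are symmetric in the two factors, $K^1$ is the space of symmetric matrices, and a product of $p$ elements of $K^1$ lies in $K^p$.

For a smooth map $\tau$ from an open subset of $\R^m$ to $\Lambda^{p,q}$ we set $d\tau=\sum_a(e_a\otimes1)\,\partial_a\tau$. In other words, $e_a$ is identified with $dx_a$ in the first factor. The Hessian of a function $u$ is $\sum_{a,c}\partial_a\partial_cu\;e_a\otimes e_c$.

\subsection{The algebra of a closed manifold}\label{ss:manifolds}

Let $\Omega^{p,q}(\Sigma)$ be the space of smooth $p$-forms on $\Sigma$ with values in $\Lambda^q\C^n$, with the product \eqref{eq:product}. Then $\cA^j(\Sigma)=d\,\Omega^{j-1,j}(\Sigma)$ for $1\le j\le n-1$. We put $\cA^0(\Sigma)=\cA^n(\Sigma)=\C$. Using $\Lambda^n\C^n=\C$, we define the product of $d\omega\in\cA^j(\Sigma)$ and $\tau\in\cA^{n-j}(\Sigma)$ by
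\[
\langle d\omega,\tau\rangle=\int_\Sigma\omega\tau .
\]
If $\tau=d\eta$, then Stokes' theorem gives $\int\omega\,d\eta=(-1)^j\int d\omega\,\eta=\int\eta\,d\omega$. The pairing is therefore well defined and symmetric. It is non-degenerate since $\omega$ is arbitrary, and it satisfies $\langle\sigma\sigma',\tau\rangle=\langle\sigma,\sigma'\tau\rangle$.

\subsection{Smooth valuations}\label{ss:valuations}

We need the following results, which are due mainly to Alesker, to Bernig and Br\"ocker \cite{BB}, and to Bernig and Fu. They are collected, with full attributions, in \cite[\S\S2.2--2.4, 3.3]{BKW}.

\begin{enumerate}
\item[(V1)] Each $\Val^\infty_j$ is a separable complex Fr\'echet space. The convolution is continuous, commutative, and associative. The Poincar\'e pairing $\Val^\infty_j\times\Val^\infty_{n-j}\to\Val_0^\infty=\C$ that it defines is non-degenerate.
\item[(V2)] The map $h\mapsto\psi_h$ is continuous, and $\Val^\infty_{n-j}$ is spanned by the products $\psi_{h_1}*\cdots*\psi_{h_j}$.
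\item[(V3)] For $1\le j\le n-1$ there are continuous injective linear maps $\Val^\infty_{n-j}\to\Omega^{j,j}(S^{n-1})$, $\phi\mapsto\tau_\phi$, such that $\tau_{\psi_h}=d\nabla h$ and $\tau_{\phi*\phi'}=\tau_\phi\tau_{\phi'}$ whenever both sides are defined.
\end{enumerate}
Here $\nabla h$ is the gradient of the $1$-homogeneous extension of $h$. Up to a sign depending only on $j$, which accounts for the convention \eqref{eq:product}, $\tau_\phi$ is the form denoted by $*_1D\omega$ in \cite{BKW}.

We now pass to coordinates. Parametrize the open upper hemisphere by the directions of the vectors $(x,1)$, $x\in\R^m$, and put $u(x)=h(x,1)$. By Euler's relation, $\nabla h$ is the map
\begin{equation}\label{eq:chart}
f=(\nabla u,\;u-x\cdot\nabla u),\qquad\text{and}\qquad
df=\sum_{a,c}\partial_a\partial_cu\;dx_a\otimes\varepsilon_c,\quad\varepsilon_c=e_c-x_ce_n .
\end{equation}
Let $\pi\colon\C^n\to\C^m$ be the projection along $e_n$, applied to the values of a form. It is multiplicative, commutes with $d$, and sends $\varepsilon_c$ to $e_c$. So $\pi(df)$ is the Hessian of $u$, and $\pi$ is injective on forms with values in the exterior algebra generated by the $\varepsilon_c$. Together with (V2) and (V3) this proves the following lemma.

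\begin{lemma}\label{lem:chart}
For $\phi\in\Val^\infty_{n-j}$, $1\le j\le n-1$, the form $\pi\tau_\phi$ is a smooth map $\R^m\to K^j$ with $d(\pi\tau_\phi)=0$. It vanishes at a point of the hemisphere if and only if $\tau_\phi$ does.
\end{lemma}

\section{Isotropy of the kernel}\label{s:isotropy}

Let $X$ and $E$ be separable Fr\'echet spaces, with $X$ real and $E$ complex. A \emph{polynomial family of symmetric forms} is a finite sum
\[
B_x(v,v')=\sum_jB^{(j)}(x,\dots,x;v,v'),\qquad x\in X,\quad v,v'\in E,
\]
where the maps $B^{(j)}\colon X^j\times E^2\to\C$ are continuous, multilinear, and symmetric in $v$ and $v'$. We write $\partial_wB_x$ for the derivative with respect to $x$ in the direction $w$.

\begin{proposition}\label{prop:isotropy}
For generic $x\in X$, every $v\in E$ with $B_x(v,\cdot)=0$ satisfies $\partial_wB_x(v,v)=0$ for all $w\in X$.
\end{proposition}

\begin{proof}
Let $Z\subset X\times E$ be the set of pairs $(x,v)$ such that $B_x(v,\cdot)=0$ and $\partial_wB_x(v,v)\ne0$ for some $w$. We have to show that the projection of $Z$ to $X$ is negligible. For $z=(x,v)$ and $z'=(x',v')$ put
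\[
\Phi(w;z,z')=\int_0^1\partial_wB_{x'+t(x-x')}(v,v')\,dt .
\]
This function is continuous, and it is linear in $w$. If $z,z'\in Z$, then by symmetry
\begin{equation}\label{eq:secant}
\Phi(x-x';z,z')=B_x(v,v')-B_{x'}(v',v)=0 .
\end{equation}

Let $z_0\in Z$ and choose $w_0$ with $\Phi(w_0;z_0,z_0)\ne0$. There are open neighbourhoods $N$ of $w_0$ and $O$ of $z_0$ such that $\Phi$ has no zero on $N\times O\times O$. In particular $0\notin N$. Let $F$ be the closure of the projection of $Z\cap O$ to $X$. By \eqref{eq:secant}, the difference of two points of $F$ never lies in the open set $\bigcup_{t\ne0}tN$. Hence every line with direction in $N$ meets $F$ at most once, and $F$ is thin. Since $X\times E$ is separable and metrizable, countably many of the sets $O$ cover $Z$.
\end{proof}

\section{The linear algebra of double forms}\label{s:linear}

Recall that $r=m+1-2k\ge1$.

\subsection{Deformations of rank one}

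\begin{lemma}\label{lem:symbol}
Let $\sigma\in\Lambda^{k,k}$ and $t\in\C$. If $(e_m\otimes1)\sigma=(1\otimes e_m)\sigma=0$ and $(G+ty_m)^r\sigma=0$, then $\sigma=0$.
\end{lemma}

\begin{proof}
The first two equations mean that $\sigma=y_m\beta$, where $\beta$ is a double form of bidegree $(k-1,k-1)$ in $e_1,\dots,e_{m-1}$. The last equation then reads $(y_1+\dots+y_{m-1})^r\beta=0$. Since $r=(m-1)-2(k-1)$, statement \eqref{eq:linearHL} in dimension $m-1$ gives $\beta=0$.
\end{proof}

For $\sigma\in K^k$, the first two equations in the lemma are equivalent by symmetry.

If $\rho$ is the orthogonal reflection in a hyperplane of $\R^m$, we call $\frac12(\tau+\rho\tau)$ and $\frac12(\tau-\rho\tau)$ the \emph{even} and \emph{odd parts} of $\tau$ with respect to $\rho$. For the reflection that changes the sign of $e_m$ we denote them by $\tau^+$ and $\tau^-$. Let $g_\lambda\in\GL(m,\C)$ multiply $e_m$ by $\lambda$ and fix the other basis vectors.

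\begin{lemma}\label{lem:rankone}
Let $\tau,\tau'\in\Lambda^{k,k}$, $t>-1$, and $\lambda=\sqrt{1+t}$. Suppose that $G^r\tau=0$, that $(G+ty_m)^r\tau'=0$, and that $\tau'-\tau$ is divisible by $y_m$. Then
\[
g_\lambda^{-1}(G+ty_m)=G\qquad\text{and}\qquad g_\lambda^{-1}\tau'=\tau^++\lambda^{-1}\tau^- .
\]
\end{lemma}

\begin{proof}
The first identity is clear. Since $G$ is invariant under reflections, $G^r\tau^\pm=0$. Hence $\tau''=g_\lambda(\tau^++\lambda^{-1}\tau^-)$ satisfies $(G+ty_m)^r\tau''=0$. The map $g_\lambda$ multiplies a monomial that contains $e_m$ exactly $j$ times by $\lambda^j$, and $\tau^-$ consists of the monomials of $\tau$ with $j=1$. So $\tau''-\tau$ is divisible by $y_m$. Now apply Lemma~\ref{lem:symbol} to $\tau''-\tau'$.
\end{proof}

\subsection{Reflections}

The next proposition takes the place of the linear Hodge--Riemann relations. Note that it concerns $\tau^2$ rather than $\tau\bar\tau$, so no positivity is available.

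\begin{proposition}\label{prop:reflections}
Let $C\subset\Lambda^{k,k}$ be a set with the following properties.
\begin{enumerate}
\item[(a)] $G^r\tau=0$ and $G^{r-1}\tau^2=0$ for all $\tau\in C$.
\item[(b)] $C$ contains the even and odd parts of its elements with respect to every reflection.
\end{enumerate}
Then the coefficient of $y_1\cdots y_k$ vanishes in every element of $C$.
\end{proposition}

\begin{proof}
Suppose not. Taking even parts with respect to all coordinate reflections removes exactly the monomials $e_I\otimes e_J$ with $I\ne J$. Hence $C$ contains a non-zero square-free polynomial of degree $k$ in $y_1,\dots,y_m$.

The transposition of $y_a$ and $y_c$ is induced by the reflection that exchanges $e_a$ and $e_c$. Let $j\ge0$ be maximal such that $C$ contains a non-zero polynomial $\tau$ in the $y_a$ that is odd under $j$ disjoint transpositions. After renumbering, these are $(1\,2),\dots,(2j-1\;2j)$. Since $\tau$ is square-free,
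\[
\tau=\Pi\tau_1,\qquad\Pi=(y_1-y_2)\cdots(y_{2j-1}-y_{2j}),
\]
where $\tau_1$ is a square-free polynomial of degree $k-j$ in $y_{2j+1},\dots,y_m$. By (b) and the maximality of $j$, the odd part of $\tau_1$ under any transposition of these variables vanishes. So $\tau_1$ is symmetric, and therefore
\[
\tau=\gamma\,\Pi S^{k-j},\qquad S=y_{2j+1}+\dots+y_m,\quad\gamma\in\C\setminus\{0\} .
\]
From $(y_a+y_c)(y_a-y_c)=0$ we get $G\Pi=S\Pi$. Thus
\[
0=G^r\tau=\gamma\,\Pi S^{m+1-k-j}.
\]
As $\Pi S^p\ne0$ for $0\le p\le m-2j$, this forces $j=k$. But then
\[
G^{r-1}\tau^2=\gamma^2\,\Pi^2S^{m-2k}=\gamma^2(-2)^k(m-2k)!\;y_1\cdots y_m\ne0,
\]
which contradicts (a).
\end{proof}

\section{Local anisotropy}\label{s:anisotropy}

\subsection{Facts from differential algebra}

A \emph{differential field} will be a field $\cF\supset\C$ with commuting $\C$-linear derivations $\partial_1,\dots,\partial_m$. We write $\C\{z_1,\dots,z_l\}$ for the polynomial ring in the symbols $\partial^\alpha z_i$, with its obvious derivations. We use three standard facts.

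\begin{enumerate}
\item[(D1)] \emph{The Ritt--Raudenbush theorem} \cite[Chapter III]{Kolchin}. The radical of a differential ideal in $\C\{z_1,\dots,z_l\}$ is an intersection of finitely many prime differential ideals.
\item[(D2)] \emph{K\"ahler differentials} \cite{Johnson}. Let $\delta\colon\cF\to\cD$ be the universal $\C$-linear derivation into an $\cF$-vector space. It maps algebraically independent elements to linearly independent ones. The derivations of $\cF$ induce commuting operators on $\cD$ with $\partial_a(p\,\delta q)=(\partial_ap)\,\delta q+p\,\delta\partial_aq$.
\item[(D3)] \emph{Hilbert polynomials.} Let $M$ be a finitely generated graded module over $\cF[\xi]=\cF[\xi_1,\dots,\xi_m]$, and let $\varrho$ be the dimension of $M\otimes_{\cF[\xi]}\cF(\xi)$ over $\cF(\xi)$. Then
\[
\sum_{i\le j}\dim_\cF M_i=\frac{\varrho}{m!}\,j^m+O(j^{m-1}).
\]
\end{enumerate}

\subsection{Free solutions}

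The system \eqref{eq:system} makes sense for $u\in\cF^s$ and $\tau\in K^k\otimes\cF$, where $\cF$ is any differential field. We denote by $\tau_\nu$ the components of $\tau$ in a fixed basis of $K^k$.

\begin{definition}
A solution $(u,\tau)$ of \eqref{eq:system} in a differential field is \emph{free} if the elements $\partial^\alpha u_i$, for all $\alpha$ and $i$, are algebraically independent over $\C$.
\end{definition}

Let $J$ be the ideal of all complex polynomials $F$ on $(K^1)^s\times K^k$ such that $F(H,\tau)=0$ for every free solution in every differential field. Let $\cW\subset(K^1)^s\times K^k$ be its zero set, and put
\[
\cW_0=\{\tau\in K^k:(G,\dots,G,\tau)\in\cW\}.
\]
The ideal $J$ is radical and contains the components of $H^\br\tau$ and of $H^{\br-\be_1}\tau^2$. A free solution remains free if $\tau$ is multiplied by a complex constant. It also remains free if the derivations are changed by a matrix in $\GL(m,\C)$ and $\tau$ is transformed accordingly. Hence $\cW$ is invariant under scaling of $\tau$ and under $\GL(m,\C)$. In particular, $\cW_0$ is a Zariski closed cone that is invariant under $\mathrm O(m)$.

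Let $\xi=\sum_a\xi_ae_a$ be a vector of indeterminates and put $q=\xi\otimes\xi$. Consider the linear system
\begin{equation}\label{eq:symbol}
(\xi\otimes1)\sigma=0,\qquad H^\br\sigma=-\sum_{i=1}^sr_i\,q\,H^{\br-\be_i}\tau
\end{equation}
for an unknown $\sigma\in K^k$. Its matrix has entries polynomial in $(H,\xi)$. By Lemma~\ref{lem:symbol}, this matrix is injective at $H=(G,\dots,G)$, $\xi=e_m$. Fix a maximal minor $\Delta(H,\xi)$ that does not vanish there. By Cramer's rule there is a matrix $T(H,\xi)$ of complex polynomials such that every solution of \eqref{eq:symbol}, over any extension field of $\C$, satisfies
\begin{equation}\label{eq:Cramer}
\Delta(H,\xi)\,\sigma=T(H,\xi)\,\tau .
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $(u,\tau)$ be a free solution in $\cF$. There is $\sigma\in K^k\otimes\cF(\xi)$ that satisfies \eqref{eq:symbol} and
\[
F'_{(H,\tau)}(q,\dots,q,\sigma)=0\qquad\text{for all }F\in J,
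\]
where $F'_{(H,\tau)}$ denotes the differential of $F$ at $(H,\tau)$.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, let $\cD_j\subset\cD$ be the $\cF$-span of the elements $\delta\partial^\alpha u_i$ with $|\alpha|\le j+2$ and $\delta\partial^\alpha\tau_\nu$ with $|\alpha|\le j$. The operator $\partial_a$ maps $\cD_j$ to $\cD_{j+1}$ and induces an $\cF$-linear map on
\[
M=\bigoplus_j\cD_j/\cD_{j-1}.
\]
Letting $\xi_a$ act by this map, we make $M$ a graded $\cF[\xi]$-module. It is generated by the classes $[\delta u_i]$ in degree $-2$ and $[\delta\tau_\nu]$ in degree $0$. Since the solution is free, (D2) gives $\dim\cD_j\ge s\binom{j+2+m}{m}$ for $j\geq 0$. By (D3), the vector space $\widetilde M=M\otimes_{\cF[\xi]}\cF(\xi)$ has dimension at least $s$.

Applying $\delta$ to the equations $d\tau=0$ and $F(H,\tau)=0$, we obtain the relations
\begin{equation}\label{eq:relations}
(\xi\otimes1)[\delta\tau]=0,\qquad F'_{(H,\tau)}\big(q[\delta u_1],\dots,q[\delta u_s],[\delta\tau]\big)=0\quad(F\in J)
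\end{equation}
in $M$. For the components of $H^\br\tau$, the second relation reads
\[
H^\br[\delta\tau]=-\sum_{i=1}^sr_i\,q\,H^{\br-\be_i}\tau\,[\delta u_i].
\]
The solution being free, $\Delta(H,\xi)$ is a non-zero element of $\cF(\xi)$. Hence these relations express each $[\delta\tau_\nu]$ as an $\cF(\xi)$-linear combination of the $[\delta u_i]$. The $s$ classes $[\delta u_i]$ therefore span $\widetilde M$, and so they form a basis.

Let $\ell\colon\widetilde M\to\cF(\xi)$ be the linear functional with $\ell[\delta u_i]=1$ for all $i$, and put $\sigma_\nu=\ell[\delta\tau_\nu]$. Applying $\ell$ to \eqref{eq:relations} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:parts}
$\cW_0$ contains the even and odd parts of its elements with respect to every reflection.
\end{proposition}

\begin{proof}
By $\mathrm O(m)$-invariance, it suffices to show that $\tau^\pm\in\cW_0$ for all $\tau\in\cW_0$.

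For $F\in J$, consider
\[
F'_{(H,\tau)}(\Delta q,\dots,\Delta q,T\tau)\qquad\text{and the components of}\qquad(\xi\otimes1)T\tau
\]
as complex polynomials in $(H,\tau,\xi)$. By Lemma~\ref{lem:tangent} and \eqref{eq:Cramer}, they vanish identically in $\xi$ on every free solution. After substituting $\xi=e_m$, they therefore belong to $J$. In particular, the polynomial vector field
\[
\Xi=\big(\Delta(H,e_m)y_m,\dots,\Delta(H,e_m)y_m,\;T(H,e_m)\tau\big)
\]
on $(K^1)^s\times K^k$ maps $J$ to itself. Its integral curves are analytic, so those that start in $\cW$ stay in $\cW$. Moreover, at points of $\cW$ the last component of $\Xi$ is annihilated by $e_m\otimes1$. Being symmetric, it is divisible by $y_m$.

Now let $\tau\in\cW_0$ and follow the integral curve through $(G,\dots,G,\tau)$. Since $\Delta$ does not vanish at this point, the curve can be reparametrized as
\[
t\mapsto(G+ty_m,\dots,G+ty_m,\tau_t)\in\cW
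\]
for small $t$. Here $\tau_t-\tau$ is divisible by $y_m$, and $(G+ty_m)^r\tau_t=0$. Lemma~\ref{lem:rankone} and the $\GL(m,\C)$-invariance of $\cW$ show that $\tau^++\mu\tau^-\in\cW_0$ for all real $\mu$ close to $1$. Since $\cW_0$ is a Zariski closed cone, it contains the span of $\tau^+$ and $\tau^-$.
\end{proof}

\begin{proposition}\label{prop:free}
Every free solution has $\tau=0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:parts}, we may apply Proposition~\ref{prop:reflections} to $C=\cW_0$. Since $\cW_0$ is $\mathrm O(m)$-invariant, its elements are orthogonal to $\eta\otimes\eta$ for every real decomposable $k$-vector $\eta$. By \eqref{eq:span}, $\cW_0\subset\{0\}$.

The set of all $H$ such that $(H,\tau)\in\cW$ for some $\tau\ne0$ is the projection of a Zariski closed subset of $(K^1)^s\times\mathbb P(K^k)$. It is therefore Zariski closed, and we have just seen that it does not contain $(G,\dots,G)$. Let $Q(H)$ be a non-zero polynomial that vanishes on it. Then $Q\tau_\nu$ vanishes on $\cW$, so $Q\tau_\nu\in J$ by the Nullstellensatz. On a free solution $Q(H)\ne0$, and hence $\tau_\nu=0$ for all $\nu$.
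\end{proof}

\subsection{Proof of local anisotropy}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $I\subset\C\{u,\tau\}$ be the radical of the differential ideal generated by the equations \eqref{eq:system}. By (D1), $I=\mathfrak p_1\cap\dots\cap\mathfrak p_l$ with prime differential ideals $\mathfrak p_j$.

If $\mathfrak p_j\cap\C\{u\}=0$, then the images of $u$ and $\tau$ in the field of fractions of $\C\{u,\tau\}/\mathfrak p_j$ form a free solution. By Proposition~\ref{prop:free}, all $\tau_\nu$ then lie in $\mathfrak p_j$, and we put $P_j=1$. Otherwise we choose a non-zero $P_j\in\mathfrak p_j\cap\C\{u\}$. The product $P=P_1\cdots P_l$ is non-zero and satisfies $P\tau_\nu\in I$ for all $\nu$.

A smooth solution on $U$ defines a homomorphism of differential rings $\C\{u,\tau\}\to C^\infty(U,\C)$. The target has no non-zero nilpotent elements, so the kernel contains $I$. Thus $P[u]\,\tau=0$ on $U$.
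\end{proof}

\section{The hard Lefschetz theorem}\label{s:HL}

\subsection{Injectivity for smooth valuations}

\begin{proof}[Proof of Theorem~\ref{thm:B}(a)]
We apply Proposition~\ref{prop:isotropy} to $X=C^\infty(S^{n-1},\mathbb K)^s$, $E=\Val^\infty_{n-k}$, and $B_h(\phi,\phi')=\phi'*L_h^\br\phi$. The derivative of $B_h(\phi,\phi)$ in the direction $(w,0,\dots,0)$ equals $r_1\,\psi_w*L_h^{\br-\be_1}(\phi*\phi)$. By (V1) and (V2), a generic $h$ therefore has the property
\begin{equation}\label{eq:generic}
L_h^\br\phi=0\quad\Longrightarrow\quad L_h^{\br-\be_1}(\phi*\phi)=0 .
\end{equation}

Choose a countable dense set $D\subset S^{n-1}$. For each $p\in D$, choose orthonormal coordinates in which $p$ lies in the upper hemisphere, and let $u_i(x)=h_i(x,1)$. The jets of the $u_i$ at $p$ can be prescribed arbitrarily over $\mathbb K$, and real jets are Zariski dense among complex ones. Hence $h\mapsto P[u](p)$ is a non-zero continuous polynomial on $X$. By Lemma~\ref{lem:negligible}(c), a generic $h$ satisfies $P[u](p)\ne0$ for all $p\in D$.

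Let $h$ have both generic properties, and let $L_h^\br\phi=0$. By \eqref{eq:generic}, (V3), and Lemma~\ref{lem:chart}, the form $\pi\tau_\phi$ solves \eqref{eq:system} in each of the chosen charts. Theorem~\ref{thm:E} shows that $\tau_\phi$ vanishes on $D$. Thus $\tau_\phi=0$, and so $\phi=0$.

Finally, if $\phi'\in\Val^\infty_{n-k}$ annihilates the image of $L_h^\br$, then $L_h^\br\phi'=0$ by (V1), and hence $\phi'=0$. By the Hahn--Banach theorem, the image is weakly dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\phi=\sum_ix_iV(A^i_1,\dots,A^i_k,\cdot[n-k])\in\Val^\infty_{n-k}$. Convolution with $\psi_h$ inserts $h$ into a mixed volume, up to a positive factor depending only on the degree and on $n$, see \cite[\S2.3]{BKW}. So the hypothesis says that $L_h^\br\phi=0$, with $\br=(1,\dots,1)$ or $\br=(r)$, and Theorem~\ref{thm:B}(a) gives $\phi=0$.
\end{proof}

\begin{remark}
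The map $h\mapsto\psi_h$ from $C^\infty(S^{n-1},\C)$ to $\Val^\infty_{n-1}$ is onto and has finite-dimensional kernel. By the Kuratowski--Ulam theorem, the $\psi_h$ for which $L_h^{n-2k}$ is injective form a residual set. The Alesker--Fourier transform \cite{AleskerFourier} is a topological isomorphism $\Val_j^\infty\to\Val_{n-j}^\infty$ that carries the Alesker product to the convolution. Hence, for a residual set of $\mu\in\Val_1^\infty$, the Alesker product with $\mu^{n-2k}$ is injective on $\Val_k^\infty$.
\end{remark}

\subsection{Failure of surjectivity}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
Since $m\ge3$, we may choose $h_0$ such that, near $x=0$,
\[
h_0(x,1)=\tfrac16(x_1^3+x_2^3)+x_1x_2x_3+\tfrac12(x_3^2+\dots+x_m^2).
\]
In the Hessian of this function, the Schur complement of the block with indices $3,\dots,m$ is
\[
\begin{pmatrix}x_1-x_2^2&x_3-x_1x_2\\x_3-x_1x_2&x_2-x_1^2\end{pmatrix}.
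\]
As a map to the symmetric $2\times2$ matrices, it vanishes at $0$ and is a submersion there. Such a zero persists under small perturbations. Hence, for every $h$ in a neighbourhood of $h_0$, there is a point $p$ at which the Hessian $H$ of $h(x,1)$ has rank $m-2$.

In a suitable basis of $\C^m$ we have $H(p)=y_1+\dots+y_{m-2}$. Since $2k\le m$, we may put
\[
\beta=(y_1-y_2)\cdots(y_{2k-3}-y_{2k-2}),
\]
with $\beta=1$ if $k=1$. Then $H(p)^r\beta=(y_{2k-1}+\dots+y_{m-2})^r\beta=0$, because the sum has only $r-1$ terms. By (V3), the continuous linear map
\[
\Val^\infty_k\to\Lambda^{m,m}\cong\C,\qquad\phi\mapsto\beta\,\pi\tau_\phi(p),
\]
vanishes on the image of $L_h^r$. This map is not zero. Indeed, Hessians at $p$ can be prescribed, so there is $\phi\in\Val_k^\infty$ for which $\pi\tau_\phi(p)$ is the product of the $n-k$ elements $y_a$ with $a\notin\{1,3,\dots,2k-3\}$. This valuation is mapped to $y_1\cdots y_m$.
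\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We take $s=1$ and apply Proposition~\ref{prop:isotropy} to $X=C^\infty(\Sigma,\R^n)$, $E=\Omega^{k-1,k}(\Sigma)$, and $B_f(\omega,\omega')=\langle d\omega',(df)^rd\omega\rangle$. With $\tau=d\omega$, the properties of the pairing in \S\ref{ss:manifolds} give
\[
\partial_wB_f(\omega,\omega)=r\int_\Sigma w\,(df)^{r-1}\tau^2 .
\]
Hence, for generic $f$, every $\tau\in\cA^k(\Sigma)$ with $(df)^r\tau=0$ also satisfies $(df)^{r-1}\tau^2=0$.

Next we bring $f$ into the form \eqref{eq:chart} near a given point $p\in\Sigma$. If $d(\pi f)$ is invertible at $p$, then the equation $df\cdot(x,1)=0$ defines a smooth map $x$ from a neighbourhood of $p$ to $\R^m$. If $dx$ is also invertible at $p$, we use $x$ as a coordinate system and put $u=f\cdot(x,1)$. Then $du=\pi f\cdot dx$. So $f$ is given by \eqref{eq:chart}, and the Hessian $H$ of $u$ is invertible near $p$.

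By the chain rule, $P[u](p)$ and the two Jacobian determinants just considered are rational functions of a finite jet of $f$ at $p$. None of them vanishes identically, since every real $u$ with invertible Hessian arises from a map $f$ via \eqref{eq:chart}. Clearing denominators and using Lemma~\ref{lem:negligible}(c), we see that for generic $f$ all three are defined and non-zero at every point of a fixed countable dense set $D\subset\Sigma$.

Let $f$ have both generic properties, let $\tau\in\cA^k(\Sigma)$ satisfy $(df)^r\tau=0$, and let $p\in D$. Near $p$, expand the values of $\tau$ in the frame $\varepsilon_1,\dots,\varepsilon_m,e_n$. The coefficient of $e_n$ is a double form of bidegree $(k,k-1)$ that is annihilated by $H^r$. Since $r=m-(2k-1)$, it vanishes by \eqref{eq:linearHL}. Therefore $\tau$ is obtained from $\tilde\tau=\pi\tau$ by replacing each $e_c$ with $\varepsilon_c$ in the second factor, that is,
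\[
\tau=\tilde\tau-\sum_cx_c\,(1\otimes e_n)(\mathrm{id}\otimes\iota_c)\tilde\tau .
\]
From $d\tau=0$ we get $d\tilde\tau=0$ by applying $\pi$. Differentiating the last display then gives $(1\otimes e_n)\,b\tilde\tau=0$. So $\tilde\tau$ takes values in $K^k$, and it solves \eqref{eq:system}. By Theorem~\ref{thm:E}, $\tau(p)=0$. Since $D$ is dense, $\tau=0$.
\end{proof}

\subsection{Complex manifolds}

In holomorphic coordinates we identify $(p,q)$-forms with maps to $\Lambda^{p,q}$. The wedge product then agrees with \eqref{eq:product} up to sign. We need the following variant of Theorem~\ref{thm:E}.

\begin{proposition}\label{prop:hermitian}
There is a non-zero polynomial $P$ in the derivatives $\partial^\alpha\bar\partial^\beta u$ with the following property. If $u$ is a smooth function on an open set $U\subset\C^m$, if $H=\partial\bar\partial u$, and if $\tau$ is a closed $(k,k)$-form on $U$ with $H^r\tau=0$ and $H^{r-1}\tau^2=0$, then $P[u]\,\tau=0$.
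\end{proposition}

\begin{proof}
We follow Section~\ref{s:anisotropy} with $s=1$ and list the changes. Differential fields now carry the $2m$ derivations $\partial_a,\bar\partial_a$. The spaces $K^1$ and $K^k$ are replaced by $\Lambda^{1,1}$ and $\Lambda^{k,k}$, and the equation $d\tau=0$ by $\partial\tau=\bar\partial\tau=0$. The variety $\cW$ is invariant under $\GL(m,\C)\times\GL(m,\C)$, acting on the two factors separately.

In \eqref{eq:symbol} and Lemma~\ref{lem:tangent} we use two vectors of indeterminates $\xi$ and $\eta$, put $q=\xi\otimes\eta$, and impose $(\xi\otimes1)\sigma=(1\otimes\eta)\sigma=0$. We then specialize to $\xi=\eta=e_m$. Up to the end of Proposition~\ref{prop:parts}, the symmetry of $K^k$ served only to deduce $(1\otimes e_m)\sigma=0$ from $(e_m\otimes1)\sigma=0$. Both equations are now part of the system, so these proofs carry over. By Proposition~\ref{prop:reflections}, the coefficient of $y_1\cdots y_k$ vanishes on $\cW_0$.

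It remains to replace the use of \eqref{eq:span}. Suppose that $0\ne\tau\in\cW_0$, and regard $\tau$ and $G$ as multilinear forms on the dual space. For covectors $a_1,\dots,a_k,c_1,\dots,c_k$ in general position, both $\tau(a_1,\dots,a_k;c_1,\dots,c_k)$ and $\det\big(G(a_i,c_j)\big)$ are non-zero. After a linear change of the $c_j$, the two tuples extend to bases that are dual with respect to $G$. Hence some element of the stabilizer of $G$ carries $\tau$ to a form in which the coefficient of $y_1\cdots y_k$ is non-zero. This form lies in $\cW_0$, a contradiction. So $\cW_0\subset\{0\}$, and the rest of Section~\ref{s:anisotropy} is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $\theta_\varphi=\theta+\sqrt{-1}\,\partial\bar\partial\varphi$. By Stokes' theorem,
\[
B_\varphi(\alpha,\alpha')=\int_Y\alpha'\wedge\sqrt{-1}\,\partial\bar\partial\alpha\wedge\theta_\varphi^r
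\]
is a polynomial family of symmetric forms on the space of smooth $(k-1,k-1)$-forms. With $\tau=\sqrt{-1}\,\partial\bar\partial\alpha$, its derivative is
\[
\partial_wB_\varphi(\alpha,\alpha)=r\int_Yw\,\tau^2\wedge\theta_\varphi^{r-1}.
\]
By Proposition~\ref{prop:isotropy}, for generic $\varphi$ the equation $\theta_\varphi^r\wedge\tau=0$ implies $\theta_\varphi^{r-1}\wedge\tau^2=0$.

Near each point $p$ of a countable dense set, choose holomorphic coordinates and a potential $u_0$ of $\theta$. The map $\varphi\mapsto P[u_0+\varphi](p)$ is a non-zero continuous polynomial, so for generic $\varphi$ it is non-zero at all these points. Proposition~\ref{prop:hermitian} now gives $\tau=0$.
\end{proof}

\end{document}
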